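# Bayesian teaching and learning along a noisy chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of $k$ Bayesian agents, each of whom is the student of one neighbor and the teacher of the other. In every period, each agent observes her predecessor's action through a noisy channel and plays her best guess of a binary state. We prove that the last agent reaches error probability $\epsilon$ after $(1+o(1))\,k\log(k/\epsilon)/D$ periods, uniformly in $\epsilon$, where $D$ is a Kullback-Leibler divergence of the channel. Thus, learning has a cutoff at time $k\log k/D$, and the learning rate is asymptotic to $D/k$. Since cooperative relays need only $O(k+\log(1/\epsilon))$ periods, rational behavior reduces the information velocity to zero. The lower bound extends to finite decision problems and survives arbitrary coding between the agents. The upper bound holds in every acyclic network. Our main tool is a data processing inequality for the value of an optimal stopping problem.

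## 1 Introduction

Much of what people know reaches them through intermediaries. These intermediaries are often still learning themselves, they act in their own interest, and their actions are observed imperfectly. It is natural to ask how long information takes to travel a given distance under such conditions.

Jog and Loh [1] posed a two-agent version of this question. A teacher receives noisy observations of a bit, and a student receives noisy observations of the teacher. They found that a teacher who always announces his best guess can be less useful than one who forwards raw data. The cooperative version of the problem has since been studied in depth. A suitable code attains the learning rate of the weaker link [3], and suitable codes carry a bit across $k$ links in $O(k)$ time steps [4, 5, 6].

These codes ask a relay to send symbols that contradict her beliefs. An agent who is paid for guessing correctly will not do so. She will compute her posterior and play the more likely state. This is the standard behavior in social learning, and it is also the most obvious relaying protocol. It is hard to analyze directly, because each posterior is a nonlinear filter for the signs of the previous one.

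In this paper, we determine the speed of this process. If every link is a binary symmetric channel with flipping probability $q\in(0,1/2)$, the time at which agent $k$ reaches error probability $\epsilon$ is

$$
T_k(\epsilon)=(1+o(1))\,\frac{k\log(k/\epsilon)}{(1-2q)\log\frac{1-q}{q}},\qquad k\to\infty .
$$

The formula has a simple interpretation. Each link can afford a false alarm probability of about $\epsilon/k$, and an observer who is that cautious needs $\log(k/\epsilon)/D$ periods to notice that her neighbor has changed his mind. Good codes avoid paying this delay at every link. The main difficulty is to prove that Bayesian agents cannot avoid it.

We never compute the posteriors. For the lower bound, we assign to each agent the value of a discounted betting problem and show that this value contracts along the chain. For the upper bound, we show that a monotone change detector can follow any Bayesian agent, however often she changes her action.

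Section 2 gives the model and its context. Section 3 proves two estimates for a single link, which Section 4 iterates. The main theorem appears in Section 5, extensions in Section 6, and open problems in Section 7.

**Notation:** Logarithms are natural, and $y^+=\max(y,0)$. The Rényi divergence is $D_\alpha(P\|Q)=\frac{1}{\alpha-1}\log\sum_z P(z)^\alpha Q(z)^{1-\alpha}$. For distributions with full support, it is continuous and nondecreasing in $\alpha$, and its value at $\alpha=1$ is the Kullback-Leibler divergence $D(P\|Q)$. We write $\mathbb E[X;C]$ for $\mathbb E[X\mathbf 1_C]$.

## 2 Problem statement and related work

All channels are memoryless and belong to a fixed finite collection. Each has finite alphabets, positive transition probabilities, and at least two distinct rows. Let $\kappa>0$ be the smallest transition probability in the collection. Constants may depend on the collection and on the prior.

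The state $\Theta\in\{-1,+1\}$ has prior $\pi=\mathbb P(\Theta=+1)\in(0,1)$, and $\pi_*=\min(\pi,1-\pi)$. Nature is agent $0$ and plays $A_0(t)=\Theta$ for all $t\ge0$. At time $t\ge1$, agent $j\in\{1,\dots,k\}$ receives the output $Z_j(t)$ of a channel $W_j$ whose input is $A_{j-1}(t-1)$. At each time $t\ge 0$, she forms the posterior

$$p_j(t)=\mathbb P\big(\Theta=+1\mid Z_j(1),\dots,Z_j(t)\big)$$

and plays $A_j(t)=\operatorname{sign}(2p_j(t)-1)$. She may break ties by any rule that uses her own observations and private coins. We call this system a *Bayesian chain*. An agent's actions do not affect what she will observe, so this behavior maximizes her expected discounted number of correct guesses for every discount factor.

The error probability $e_k(t)=\mathbb P(A_k(t)\ne\Theta)$ is nonincreasing in $t$, and $e_k(0)=\pi_*$. The *learning time* is

$$T_k(\epsilon)=\min\{t: e_k(t)\le\epsilon\}.$$

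Let $P_j$ and $Q_j$ be the output distributions of $W_j$ under the inputs $+1$ and $-1$, and define

$$D_j=\min\{D(P_j\|Q_j),\,D(Q_j\|P_j)\},\qquad \Delta_k=\sum_{j=1}^k\frac1{D_j}.$$

The chain is *aligned* if these minima are attained in the same direction for all $j$. This holds whenever the channels are identical, and whenever they are binary symmetric channels, possibly with different flipping probabilities.

**Comparison to Jog and Loh [1]:** Take $k=2$, a uniform prior, and binary symmetric channels. Agent 1 then follows the cumulative teaching strategy of [1], and agent 2 is the Bayesian student who was left unanalyzed there. Our links have a lag of one period. Removing it changes $T_k(\epsilon)$ by at most $k$, which does not affect the asymptotics.

### 2.1 Assisted chains

Our lower bound applies to a larger class of systems. In an *assisted chain*, $\Theta$ takes values in any finite set. We fix an event $\mathcal E$ determined by $\Theta$, write $\pi=\mathbb P(\mathcal E)\in(0,1)$, and let $p_j(t)$ be agent $j$'s posterior probability of $\mathcal E$. Again $A_0(t)=\Theta$.

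The input $X_j(t)$ of channel $W_j$ is now chosen by a *helper*, as an arbitrary function of $A_{j-1}(0),\dots,A_{j-1}(t-1)$ and the helper's own randomness. A helper may stand for an entire network of coding relays and noisy links. The action $A_j(t)$ lies in a finite set and is a function of $Z_j(1),\dots,Z_j(t)$ and private coins. We assume only that there are $x_0\in[0,1)$ and actions $a_j^*$ such that

$$A_j(t)=a_j^*\quad\text{whenever}\quad p_j(t)>x_0 .\tag{1}$$

Let $\omega_j$ consist of the helper's randomness, the channel noise, and the coins at stage $j$. All of these variables are independent of each other and of $\Theta$. Define

$$d_j(\alpha)=\max_{i,i'}D_\alpha\big(W_j(\cdot|i)\,\|\,W_j(\cdot|i')\big).\tag{2}$$

A Bayesian chain is an assisted chain with $\mathcal E=\{\Theta=+1\}$, $x_0=1/2$, $a_j^*=+1$, and $X_j(t)=A_{j-1}(t-1)$. For a Bayesian chain, all our results also hold with the smaller choice

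$$d_j(\alpha)=D_\alpha(Q_j\|P_j).\tag{3}$$

In either case, we write $d_j=d_j(1)$.

### 2.2 Overview of results

- In an aligned Bayesian chain, $T_k(\epsilon)=(1+o(1))\Delta_k\log(k/\epsilon)$, uniformly in $\epsilon$ (Theorem 4). In particular, there is a cutoff at time $\Delta_k\log k$, and the learning rate is $(1+o(1))/\Delta_k$.
- The same expression bounds the learning time along any path of an acyclic network (Theorem 2).
- Every agent who satisfies (1) costs about $\log(k/\epsilon)/d_j$ periods, whatever the helpers do (Theorem 3 and Corollary 1).
- If $k$ of the relays on a line of $m$ links are Bayesian and all other nodes code optimally, the learning time has order $m+k\log k$ (Theorem 5).

### 2.3 Related literature

#### 2.3.1 Social learning

Harel et al. [7], Huang et al. [8], Brandl [9], and Rospuskova [10] bound the learning rates of agents who act repeatedly. In their models, every agent receives private signals and actions are observed without noise. Jackson et al. [11] study noisy word-of-mouth chains in which a message is passed on once. Krishnamurthy and Rojas [12] find slow learning among interacting Kalman filters. Computing Bayesian actions in general networks is hard [13]. To our knowledge, the order of the learning time of a noisy Bayesian chain was not previously known.

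#### 2.3.2 Communication theory

Huleihel et al. [2] introduced the two-link problem independently of [1], and analyzed a best-guess relay followed by a maximum likelihood decoder. Ling and Scarlett [3] found the optimal two-link learning rate, settling the conjectures of both papers.

Polyanskiy called the best asymptotic ratio of links to time steps the *information velocity*. Its positivity follows from Rajagopalan and Schulman [4]. Ling and Scarlett [5] gave a simple protocol, and a converse of order $k$ based on the strong data processing inequality. Scarlett [6] recently gave a multi-letter characterization of the velocity. These converses hold for all protocols, so they cannot yield a superlinear bound.

#### 2.3.3 Sequential analysis

Our change detector is a two-sided form of Page's CUSUM [14]. The delay $\log(1/\rho)/D$ for detecting one change at false alarm level $\rho$ is classical [15]. Comparing a Bayesian agent with an imitator is a standard device [16], and the representation of accuracy as the distribution function of a delay also appears in [6].

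## 3 Technical results

### 3.1 Tracking a Bayesian agent

Let $(\mathcal F_t)$ be any filtration, and let $A(t)\in\{\pm1\}$ be a best guess of $\Theta$ given $\mathcal F_t$. Its *accuracy* is $u(t)=\mathbb E[\Theta A(t)]$, with $u(t)=0$ for $t<0$. Let $Z(t)$ be the output of a channel with rows $P,Q$ and input $A(t-1)$. Assume that the channel noise is independent of $(\Theta,\mathcal F_\infty)$. The following lemma is proved in Appendix A.

**Lemma 1.** *Let $h>\log 2$ and $s\in(0,1)$. Put $\tilde d=\min\{D_{1-s}(P\|Q),D_{1-s}(Q\|P)\}$, and let $\xi\in\{1,2,\dots,\infty\}$ have distribution function*

$$\mathbb P(\xi\le r)=\chi(r):=\big(1-2e^{-h}-2e^{s(h-r\tilde d)}\big)^+,\qquad r=0,1,2,\dots$$

*For every $t$, some estimate $b_t\in\{\pm1\}$ computed from $Z(1),\dots,Z(t)$ satisfies $\mathbb E[\Theta b_t]\ge\mathbb E\,u(t-\xi)$.*

### 3.2 Preliminary calculations for a betting problem

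Consider an assisted chain. Fix a horizon $n$, a discount factor $\beta\in(0,1)$, and a level $x\in[\max(x_0,\pi),1)$. Define

$$Y=\mathbf 1_{\mathcal E}-x,\qquad K=\frac{1-x_0}{1-x}\ge1,\qquad f(y)=(y^+)^2,\qquad g(\lambda,y)=2\lambda y-\lambda^2 .$$

A gambler who places a bet $\lambda\ge0$ at time $t$ earns $\beta^tg(\lambda,Y)$. We have $f(y)=\max_{\lambda\ge0}g(\lambda,y)$, with the maximum attained at $\lambda=y^+$. If $v\ge f(y)$, then $g(\lambda,y)\le 2\lambda\sqrt v-\lambda^2\le v/2+\lambda^2$, and hence

$$v\le2\big(v-g(\lambda,y)\big)+2\lambda^2 .\tag{4}$$

Let $\mathcal G_j(t)$ be generated by $Z_j(1),\dots,Z_j(t)$, the coins of agent $j$, and $\omega_{j+1},\dots,\omega_k$. Let $\mathcal G_0(t)=\sigma(\Theta,\omega_1,\dots,\omega_k)$ and $p_0(t)=\mathbf 1_{\mathcal E}$. The downstream randomness allows an agent to simulate her successors, but it tells her nothing about $\Theta$. Therefore

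$$\mathcal G_{j+1}(t)\subseteq\mathcal G_j(t),\qquad \mathbb E[Y\mid\mathcal G_j(t)]=p_j(t)-x .$$

Define the *value* of agent $j$'s information by

$$V_j=\max_{\tau\le n}\mathbb E\big[\beta^\tau f(p_j(\tau)-x)\big]=\max_{\tau\le n,\ \lambda\ge0}\mathbb E\big[\beta^\tau g(\lambda,Y)\big],$$

where $\tau$ is a $\mathcal G_j$-stopping time and $\lambda$ is $\mathcal G_j(\tau)$-measurable. The second expression shows that $(1-x)^2\ge V_0\ge V_1\ge\dots\ge V_k$.

Now fix $1\le j\le k-1$, and abbreviate

$$\mathcal G_t=\mathcal G_{j-1}(t),\quad M_t=p_{j-1}(t)-x,\qquad \mathcal F_t=\mathcal G_j(t),\quad m_t=p_j(t)-x .$$

The Snell envelope of agent $j-1$ is given by $S_n=f(M_n)$ and $S_t=\max\{f(M_t),\,\beta\,\mathbb E[S_{t+1}\mid\mathcal G_t]\}$. The *regret* of a bet $\lambda$ at time $t$ is

$$r_t(\lambda)=S_t-g(\lambda,M_t)\ge0 .$$

Finally, let $\mathcal U$ be generated by $\Theta,\omega_1,\dots,\omega_{j-1}$ and the randomness of helper $j$. This $\sigma$-field determines the whole input sequence $X_j$. The next lemma is proved in Appendix B.

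**Lemma 2.**

*(a) With respect to $(\mathcal G_t)$, the process $S_t$ is a submartingale and $\beta^tS_t$ is a supermartingale. Moreover, $\mathbb ES_0=V_{j-1}$, and every $M_t$ and $S_t$ is $\mathcal U$-measurable.*

*(b) Let $\zeta$ be an $\mathcal F$-stopping time, and let the time $N\in[\zeta,n]$ and the bet $\Lambda\in[0,1-x]$ be $\mathcal F_\zeta$-measurable. Then*
$$\mathbb E[r_N(\Lambda)\mid\mathcal F_\zeta]\ge f(m_\zeta)-g(\Lambda,m_\zeta).$$
*The right side is at least $\Lambda^2$ if $m_\zeta\le0$, and at least $K\Lambda^2$ if $m_\zeta\le x_0-x$. The same statements hold with $(\mathcal G,M)$ in place of $(\mathcal F,m)$.*

*(c) If $\varphi\ge0$ is $\mathcal U\vee\mathcal F_{t-1}$-measurable, then $\mathbb E[\varphi\mid\mathcal F_t]\ge\kappa\,\mathbb E[\varphi\mid\mathcal F_{t-1}]$.*

### 3.3 The delay caused by one agent

The following theorem is the core of the paper. It says that agent $j$ could place almost the same bets as her successor, $w$ periods earlier.

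**Theorem 1.** *Let $\eta,\rho\in(0,1/2]$ and $s>0$. Let $w\ge1$ be an integer, and put $\gamma=\beta^{-w}-1$. Suppose that*

$$\gamma\le\eta\kappa\rho\qquad\text{and}\qquad(2\rho/K)^s\,e^{sw\,d_j(1+s)}\le\eta .\tag{5}$$

*Then*

$$V_j\ge(1+\gamma)V_{j+1}-28\eta\,(V_{j-1}-V_{j+1}).$$

*Proof.* Write $A(t)=A_j(t)$ and $a^*=a_j^*$. Let $(\sigma,\lambda)$ be an optimal stopping time and bet for $V_{j+1}$. Given $\omega_{j+1},\dots,\omega_k$, this strategy is a deterministic rule that reads $A(0),A(1),\dots$, stops by time $n$, and bets an amount in $[0,1-x]$. Extend it to a rule of this kind on all action sequences, including those of probability zero.

For $t\le\sigma$, let the *forecast* $(N_t,\Lambda_t)$ be the time and bet that this rule produces on the sequence

$$A(0),\dots,A(t),a^*,a^*,\dots$$

The forecast is $\mathcal F_t$-measurable, $N_t\ge t$, and $(N_\sigma,\Lambda_\sigma)=(\sigma,\lambda)$. Its conditional regret is $R_t=\mathbb E[r_{N_t}(\Lambda_t)\mid\mathcal F_t]$. Let $\tau$ be the first $t\le\sigma$ such that

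$$N_t-t\le w\qquad\text{and}\qquad R_t<\rho\Lambda_t^2,\tag{6}$$

and let $\tau=\sigma$ if there is no such $t$. This is an $\mathcal F$-stopping time. Put

$$N=N_\tau,\qquad\Lambda=\Lambda_\tau,\qquad R=R_\tau,\qquad r=r_N(\Lambda),\qquad\bar R=\mathbb E[\beta^Nr]=\mathbb E[\beta^NR].$$

We always have $0\le N-\tau\le w$.

Let $C$ be the event that $A(t)\ne a^*$ for some $t\in(\tau,N]$. Let $\zeta$ be the first such time, with $\zeta=N$ outside $C$. Outside $C$ the forecast comes true, so $(N,\Lambda)=(\sigma,\lambda)$. On $C$ the rule has not stopped before $\zeta$, so $\sigma\ge\zeta$. By (1) and Lemma 2(b),

$$\mathbb E[r\mid\mathcal F_\zeta]\ge K\Lambda^2\quad\text{on }C.\tag{7}$$

**Step 1: Failed forecasts carry little of the regret.** We claim that

$$\mathbb E[r\mathbf 1_C\mid\mathcal F_\tau]\le\eta R .\tag{8}$$

If (6) fails at $\tau$, then $N=\tau$ and $C$ does not occur. The case $R=0$ is also immediate. We may therefore assume that $0<R<\rho\Lambda^2$.

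Condition on $\mathcal F_\tau$. The process $L_t=\mathbb E[r\mid\mathcal F_t]/R$ is a nonnegative martingale, and (7) gives $L_\zeta\ge K/\rho$ on $C$. Hence

$$\frac{\mathbb E[r\mathbf 1_C\mid\mathcal F_\tau]}{R}=\mathbb E[L_\zeta\mathbf 1_C\mid\mathcal F_\tau]\le(\rho/K)^s\,\mathbb E[L_N^{1+s}\mid\mathcal F_\tau].\tag{9}$$

Given $\mathcal U\vee\mathcal F_\tau$, the word $(Z_j(t))_{\tau<t\le N}$ has the product law $\Pi(z)=\prod_tW_j(z_t\mid X_j(t))$. By Lemma 2(a), $r$ is $\mathcal U\vee\mathcal F_\tau$-measurable. Define two mixtures of such product laws,

$$\mu(z)=\mathbb E[\Pi(z)\mid\mathcal F_\tau],\qquad\nu(z)=\mathbb E[r\,\Pi(z)\mid\mathcal F_\tau]/R .$$

By Bayes' rule, $L_N$ is the ratio $\nu/\mu$ evaluated at the observed word. Thus,

$$\mathbb E[L_N^{1+s}\mid\mathcal F_\tau]=\sum_z\nu(z)^{1+s}\mu(z)^{-s}.$$

The map $(a,b)\mapsto a^{1+s}b^{-s}$ is jointly convex, and the word has length at most $w$. With the choice (2), the sum is therefore at most $e^{sw\,d_j(1+s)}$.

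Now consider a Bayesian chain and the choice (3). If agent $j-1$ plays $-1$ at some time in $[\tau,N-1]$, then $M\le x_0-x$ at the first such time. By the $(\mathcal G,M)$ version of Lemma 2(b) and Markov's inequality, this event has conditional probability at most $R/(K\Lambda^2)\le1/2$. Hence $\mu\ge\frac12P_j^{\otimes(N-\tau)}$, and convexity in $\nu$ bounds the sum by $2^se^{swD_{1+s}(Q_j\|P_j)}$.

In both cases, (5) and (9) give (8).

**Step 2: The forecast is almost as good as the original bet.** Since $(N,\Lambda)=(\sigma,\lambda)$ outside $C$, and regrets are nonnegative,

$$\mathbb E[\beta^Nr;C^c]\le\mathbb E[\beta^\sigma r_\sigma(\lambda)]=\mathbb E[\beta^\sigma S_\sigma]-V_{j+1}\le V_{j-1}-V_{j+1}.$$

Together with (8) and $\eta\le1/2$, this yields

$$\bar R\le2(V_{j-1}-V_{j+1}).\tag{10}$$

Let $J=\mathbb E[\beta^Ng(\Lambda,Y)]$. On $C$, we have $\sigma\ge\zeta\ge N-w$. Using first the supermartingale property and then the submartingale property in Lemma 2(a), we obtain

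$$\mathbb E[\beta^\sigma g(\lambda,Y);C]\le\mathbb E[\beta^\sigma S_\sigma;C]\le\mathbb E[\beta^\zeta S_\zeta;C]\le(1+\gamma)\,\mathbb E[\beta^NS_N;C].$$

The two bets agree outside $C$, and $C\in\mathcal G_N$. Consequently,

$$V_{j+1}-J\le\mathbb E[\beta^N(r+\gamma S_N);C]\le\mathbb E[\beta^N(3r+2\Lambda^2);C]\le5\,\mathbb E[\beta^Nr;C]\le5\eta\bar R .\tag{11}$$

The second inequality uses (4) and $\gamma\le1$, the third uses (7), and the last uses (8).

**Step 3: A short lead implies a large regret.** We claim that

$$R\ge\kappa\rho\Lambda^2\quad\text{on the event }\{N-\tau<w\}.\tag{12}$$

We may assume that $R<\rho\Lambda^2$. Then Lemma 2(b) gives $m_\tau>0$. It follows that $\tau\ge1$, because $m_0=\pi-x\le0$, and that $A(\tau)=a^*$, by (1).

The forecast at time $\tau-1$ was therefore also $(N,\Lambda)$, and $N-(\tau-1)\le w$. Since (6) failed at that time, $R_{\tau-1}\ge\rho\Lambda^2$. For each $t\ge 1$, apply Lemma 2(c) to $\varphi=r_{N_{t-1}}(\Lambda_{t-1})\mathbf 1\{\sigma\ge t\}$. On the part of our event where $\tau=t$, this gives $R\ge\kappa R_{\tau-1}$, proving (12).

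**Step 4: Stopping at $\tau$.** We have $\beta^\tau\ge\beta^N$, and $\beta^\tau=(1+\gamma)\beta^N$ when $N-\tau=w$. Hence

$$V_j\ge\mathbb E[\beta^\tau f(m_\tau)]\ge(1+\gamma)\,\mathbb E[\beta^Nf(m_\tau)]-\gamma\,\mathbb E[\beta^Nf(m_\tau);N-\tau<w].$$

The first expectation on the right is at least $\mathbb E[\beta^Ng(\Lambda,m_\tau)]=J$. In the second, (4), Lemma 2(b), and (12) give $f(m_\tau)\le2R+2\Lambda^2\le4R/(\kappa\rho)$. By (5) and (11),

$$V_j\ge(1+\gamma)(V_{j+1}-5\eta\bar R)-4\eta\bar R\ge(1+\gamma)V_{j+1}-14\eta\bar R .$$

Substituting (10) completes the proof. $\square$

## 4 Bounds on the learning time

### 4.1 Upper bound

Consider a finite directed acyclic network that contains nature as a vertex. Each edge carries the actions of its tail to its head through an independent channel. An agent may have several incoming edges.

**Theorem 2.** *Suppose a directed path of length $k$ starts at nature, and every agent on the path plays a best guess given all her observations. Let $\Delta_k$ be the sum of $1/D_j$ over the path. Then the last agent on the path has learning time*

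$$T_k(\epsilon)\le(1+o(1))\,\Delta_k\log(k/\epsilon)$$

*as $k\to\infty$, uniformly over $\epsilon\in(0,1/2]$ and over all such networks.*

*Proof.* Fix $s\in(0,1)$, and let $h=\log(2k/\epsilon)$. Let $u_j$ be the accuracy of the $j$th agent on the path, so that $u_0(t)=\mathbf 1\{t\ge0\}$. Since the network is acyclic, the noise on the $j$th edge is independent of the state and of the information of agent $j-1$, jointly. Thus, Lemma 1 applies, with a constant $\tilde d_j$ and a delay $\xi_j$.

Agent $j$ is at least as accurate as the estimate in that lemma. Taking the delays to be independent, we obtain by induction

$$1-2e_k(t)=u_k(t)\ge\mathbb P(\xi_1+\dots+\xi_k\le t).$$

The probability that some $\xi_j$ is infinite is at most $2ke^{-h}=\epsilon$. For real $y\ge0$, the definition of $\chi$ gives

$$\mathbb P(h/\tilde d_j+y<\xi_j<\infty)\le2e^{-s\tilde d_j(y-1)} .$$

Hence $\mathbb E[e^{\theta(\xi_j-h/\tilde d_j)};\xi_j<\infty]\le C_0$ for constants $\theta>0$ and $C_0\ge1$ that depend only on $s$ and the collection of channels. By the Chernoff bound,

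$$\mathbb P\Big(h\sum_j\frac1{\tilde d_j}+\frac{k\log C_0+\log(1/\epsilon)}{\theta}<\sum_j\xi_j<\infty\Big)\le\epsilon .$$

It follows that $T_k(\epsilon)\le h\sum_j1/\tilde d_j+O_s(k+\log(1/\epsilon))$. The last term is $o(k\log(k/\epsilon))$, uniformly in $\epsilon$, and $\Delta_k$ has order $k$. Finally, $\tilde d_j\to D_j$ as $s\to0$. $\square$

### 4.2 Lower bound

**Theorem 3.** *For every $\delta\in(0,1)$, there are constants $c,\rho_0,k_0>0$, depending only on $\delta$ and the collection of channels, with the following property. Consider an assisted chain with $k\ge k_0$. Let $0<\rho\le\rho_0$, $x\in[\max(x_0,\pi),1)$, and $K=(1-x_0)/(1-x)$. If*

$$n\le(1-\delta)\log(K/\rho)\sum_{j=1}^k\frac1{d_j},$$

*then*

$$\mathbb E\,(p_k(n)-x)^+\le(1-x)\,e^{-c\rho k}.$$

*Proof.* Write $L=\log(K/\rho)$ and $\Sigma=\sum_{j\le k}1/d_j$. Let $d_{\min}$ and $d_{\max}$ be positive lower and upper bounds for $d_j$ over the collection. For small $s,\eta>0$, set

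$$w_j=\left\lfloor\frac{L-\log2-s^{-1}\log(1/\eta)}{d_j(1+s)}\right\rfloor,\qquad\beta=\exp\Big(-\frac{\eta\kappa\rho\,d_{\min}}{2L}\Big).$$

Note that $L\ge\log(1/\rho_0)$. We may choose first $s$ and $\eta$, and then $\rho_0$ and $k_0$, so that every $w_j\ge1$ and

$$\frac1{1+84\eta}\sum_{j=1}^{k-1}w_j\ge(1-\delta/2)L\Sigma .\tag{13}$$

Since $w_j\le L/d_{\min}$, we have $\gamma_j:=\beta^{-w_j}-1\le e^{\eta\kappa\rho/2}-1\le\eta\kappa\rho$. The second condition in (5) holds by the choice of $w_j$.

Put $a=28\eta$ and $\Phi_j=V_j+a(V_{j-1}+V_j)$. By Theorem 1 and the monotonicity of the values,

$$\Phi_j-\Phi_{j+1}=V_j-V_{j+1}+a(V_{j-1}-V_{j+1})\ge\max\{\gamma_jV_{j+1},\,V_j-V_{j+1}\}.$$

We also have $\Phi_{j+1}=(1+2a)V_{j+1}+a(V_j-V_{j+1})$ and $\gamma_j\le1$. Therefore $\gamma_j\Phi_{j+1}\le(1+3a)(\Phi_j-\Phi_{j+1})$. Bernoulli's inequality now gives

$$\Phi_j\ge\Big(1+\frac{\gamma_j}{1+3a}\Big)\Phi_{j+1}\ge\beta^{-w_j/(1+3a)}\,\Phi_{j+1}.$$

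Iterate this inequality over $1\le j\le k-1$. Since $\Phi_1\le(1+2a)V_0$ and $\Phi_k\ge(1+2a)V_k$, inequality (13) yields

$$\beta^n\,\mathbb Ef(p_k(n)-x)\le V_k\le(1-x)^2\beta^{(1-\delta/2)L\Sigma}.$$

Thus,

$$\mathbb Ef(p_k(n)-x)\le(1-x)^2\beta^{\delta L\Sigma/2}\le(1-x)^2e^{-2c\rho k},\qquad c=\frac{\eta\kappa\delta\,d_{\min}}{8d_{\max}} .$$

The Cauchy-Schwarz inequality completes the proof. $\square$

**Corollary 1.** *Fix $\pi$ and $x_0$, and let $\epsilon_1=\frac\pi2\big(1-\max(x_0,\pi,1/2)\big)$. Suppose agent $k$ of an assisted chain can decide at time $n$ whether $\mathcal E$ holds, with error probability at most $\epsilon\le\epsilon_1$. Then, uniformly in $\epsilon$,*

$$n\ge(1-o(1))\log(k/\epsilon)\sum_{j=1}^k\frac1{d_j}.$$

*Proof.* For $p,x\in[0,1]$, we have $(p-x)^+\ge(1-x)p-\min(p,1-p)$. Indeed, the right side equals $-xp$ if $p\le1/2$, and $p-x-(1-x)(1-p)$ otherwise. Take $p=p_k(n)$ and $x=1-2\epsilon/\pi\ge\max(x_0,\pi)$. Then

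$$\mathbb E\,(p-x)^+\ge(1-x)\pi-\epsilon=(1-x)\pi/2 .$$

Fix $\delta$, and apply Theorem 3 with $\rho=B/k$, where the constant $B$ satisfies $e^{-cB}<\pi/2$. The conclusion of the theorem fails. Hence $n>(1-\delta)\log(Kk/B)\sum_j1/d_j$ for all large $k$, where $K=(1-x_0)\pi/(2\epsilon)$. Since $\delta$ is arbitrary, the result follows. $\square$

## 5 Bayesian learning on a chain

We can now prove our main result.

**Theorem 4.** *Consider an aligned Bayesian chain, and fix $\epsilon_0\in(0,\pi_*)$. As $k\to\infty$,*

$$T_k(\epsilon)=(1+o(1))\,\Delta_k\log(k/\epsilon),$$

*uniformly over $\epsilon\in(0,\epsilon_0]$, the choice of channels, and the tie-breaking rules. Moreover, for every $\delta\in(0,1/2)$ there is $c>0$ such that, for all large $k$,*

$$e_k(t)\ge\pi_*-\exp(-ck^\delta)\qquad\text{whenever}\quad t\le(1-2\delta)\Delta_k\log k .\tag{14}$$

*Proof.* The upper bound is Theorem 2. For the lower bound, exchange the labels $\pm1$ if necessary, so that $D_j=D(Q_j\|P_j)$ for all $j$. With the choice (3), we then have $\sum_j1/d_j=\Delta_k$. Corollary 1 covers all $\epsilon\le\epsilon_1$.

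For the remaining range, let $p=p_k(t)$ and $x=\max(\pi,1/2)$. Recall that $\mathbb Ep=\pi$ and $e_k(t)=\mathbb E\min(p,1-p)$. If $\pi\le1/2$, then $\pi_*-e_k(t)=2\,\mathbb E(p-1/2)^+$. If $\pi>1/2$, then

$$\pi_*-e_k(t)=2\,\mathbb E(1/2-p)^+\le2\,\mathbb E(\pi-p)^+=2\,\mathbb E(p-\pi)^+ .$$

In both cases, since $K\ge1$ and $2(1-x)\le1$, Theorem 3 gives

$$\pi_*-e_k(t)\le e^{-c\rho k}\qquad\text{whenever}\quad t\le(1-\delta)\Delta_k\log(1/\rho).$$

Taking $\rho=B/k$ with $e^{-cB}<\pi_*-\epsilon_0$ proves the lower bound for $\epsilon\in[\epsilon_1,\epsilon_0]$. Taking $\rho=k^{\delta-1}$ proves (14). $\square$

The uniformity in $\epsilon$ also determines the error after the cutoff, and the learning rate in the sense of [1].

**Corollary 2.** *In an aligned Bayesian chain, $e_k(\lfloor\alpha\Delta_k\log k\rfloor)=k^{1-\alpha+o(1)}$ for every fixed $\alpha>1$. Furthermore,*

$$\mathcal R_k:=\limsup_{t\to\infty}\Big\{-\frac1t\log e_k(t)\Big\}=\frac{1+o(1)}{\Delta_k}\qquad(k\to\infty),$$

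*and the same holds with $\liminf$ in place of $\limsup$.*

*Proof.* We have $e_k(t)\le\epsilon$ if and only if $T_k(\epsilon)\le t$. For the first claim, apply Theorem 4 with $\epsilon=k^{1-\alpha\pm\delta}$ for small $\delta>0$. For the second, fix a large $k$, take $\epsilon=\exp(-(1\pm\delta)t/\Delta_k)$, and let $t\to\infty$. $\square$

Thus, the reciprocal divergences add like resistances in series.

**Remark.** Some assumption on the transition probabilities is necessary. On an erasure channel, the proof of Lemma 1 applies to the estimate that repeats the last unerased symbol. The resulting delays have geometric tails, and the Bayesian chain learns in linear time.

## 6 Generalizations

### 6.1 Lines with Bayesian and cooperative relays

Consider a line of $m$ binary symmetric channels with flipping probability $q\in(0,1/2)$, and a uniform state known to the source. Suppose $k\ge1$ given relays transmit their best guesses. The source, the destination, and all other relays follow a protocol of our choice, which is known to the Bayesian relays.

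We use the following consequence of [6, Theorem 1]: there are $b,c>0$ such that, for all large $\ell$, cooperative relays can send a uniform bit over $\ell$ links in time $b\ell$ with error probability at most $e^{-c\ell}$. The receiver may simulate additional links. Hence, for every $\ell$, time $O(\ell+\log(1/\delta))$ suffices for error probability at most $\delta$ under each value of the bit.

**Theorem 5.** *Fix $q$ and $\epsilon\in(0,1/2)$. The least time in which the destination can reach error probability $\epsilon$ lies between two positive constant multiples of $m+k\log k$, wherever the Bayesian relays are placed. In particular, time $O(m)$ is achievable if and only if $k=O(m/\log m)$.*

*Proof.* No information arrives before time $m$. Next, regard each stretch of cooperative nodes as a helper, and the destination as one more Bayesian agent. Theorem 3 with $x=1/2$, used as in the proof of Theorem 4, gives a lower bound of order $k\log k$.

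For the upper bound, let $\delta=\epsilon/(2k+1)$, and pass an estimate along the line in stages. Suppose a cooperative node holds an estimate with accuracy $u$. It sends this estimate to the next Bayesian relay or to the destination, $\ell$ links away, in time $O(\ell+\log(1/\delta))$. The recipient's best guess then has accuracy at least $u-2\delta$.

Suppose instead that a Bayesian relay has accuracy $u$. By Lemma 1 with $h=\log(2/\delta)$ and $s=1/2$, the next node has an estimate with accuracy at least $u-2\delta$ after $O(\log(1/\delta))$ further periods.

There are at most $2k+1$ stages. The final accuracy is therefore at least $1-2\epsilon$, and the total time is $O(m+k\log k)$. $\square$

### 6.2 Other decision problems and networks

Suppose there are finitely many states and actions, and every agent maximizes the same expected utility. If some state $\theta$ with prior probability in $(0,1)$ has a unique optimal action, then (1) holds for $\mathcal E=\{\Theta=\theta\}$ and some $x_0<1$. By Corollary 1, identifying the state with small error probability $\epsilon$ takes time of order at least $k\log(k/\epsilon)$. The same is true of relays that report which of finitely many fixed intervals contains their posterior. Adding confidence levels to the best guess therefore does not restore a positive velocity.

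In a directed tree rooted at nature, the path to each agent is a Bayesian chain. Theorem 4 then gives the learning time of every distant agent whose path is aligned. Together with Theorem 2, it shows that for identical channels, the chain is asymptotically the slowest acyclic network at a given distance from nature.

## 7 Discussion and open problems

Jog and Loh observed that best-guess teaching can lower a student's learning rate. Our results show how this loss accumulates, even when every student reasons perfectly. For cooperative relays, the costs of distance and reliability add, giving time $O(k+\log(1/\epsilon))$. For Bayesian agents they multiply, and a factor of $\log k$ remains even at constant error probability.

We have determined only the leading term of the learning time. We expect the cutoff window to have linear length.

**Conjecture 1.** *For identical channels and fixed $\epsilon\in(0,\pi_*)$, we have $T_k(\epsilon)=\Delta_k\log k+O(k)$.*

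Our lower bound requires all information to pass through single agents. It would be interesting to know whether Bayesian agents attain a positive velocity in a network with parallel routes, such as an oriented lattice. Our upper bound requires the noise on a link to be independent of the sender's information, which may fail in a network with cycles. For chains that are not aligned, our two bounds have the same order but may have different constants. Finally, we have not addressed the value of the optimal cooperative velocity, for which no closed form is known even on the binary symmetric channel.

## Appendix A: Proof of Lemma 1

If $\chi(t)=0$, the claimed lower bound is zero, and the best constant guess suffices. We therefore assume that $\chi(t)>0$.

Let $\ell(z)=\log(P(z)/Q(z))$. Define $\Gamma_0=0$ and

$$\Gamma_v=\max\big\{-h,\ \min\{h,\ \Gamma_{v-1}+\ell(Z(v))\}\big\}.$$

Let $b_t=+1$ if $\Gamma_t\ge0$, and $b_t=-1$ otherwise. For a deterministic input word $a=(a_0,\dots,a_{t-1})$, let $\phi(a)$ be the expectation of $b_t$. We need two properties of $\phi$.

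First, $\phi$ is nondecreasing in each coordinate. Indeed, $b_t$ is nondecreasing in each $\ell(Z(v))$. Moreover, $\ell(Z)$ is stochastically larger under $P$ than under $Q$, because the likelihood ratio $e^\ell$ is increasing in $\ell$.

Second, if the last $r$ inputs all equal $i\in\{\pm1\}$, then

$$i\,\phi(a)\ge1-2e^{-h}-2e^{s(h-r\tilde d)} .\tag{15}$$

To see this for $i=+1$, suppose that $\Gamma_t\le0$. There are two cases.

- If $\Gamma_v=h$ for some $v\in[t-r,t)$, take the last such $v$. There is no later truncation from above, so $\sum_{v<v'\le t}\ell(Z(v'))\le-h$. Under $P$, the products of $e^{-\ell(Z(v'))}$ taken backward from time $t$ form a martingale with mean one. By the maximal inequality, such a $v$ exists with probability at most $e^{-h}$.
- Otherwise, there is no truncation from above during the last $r$ steps, so $\sum_{t-r<v'\le t}\ell(Z(v'))\le h$. By the Chernoff bound, this has probability at most $e^{sh-srD_{1-s}(P\|Q)}$.

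This proves (15) for $i=+1$. The case $i=-1$ is symmetric.

Now let $\bar\Theta_v=\mathbb E[\Theta\mid\mathcal F_v]$, so that $\bar\Theta_v=|\bar\Theta_v|A(v)$. For $0\le v\le t-1$, define

$$\phi_v=\phi\big(A(0),\dots,A(v-1),A(v),A(v),\dots,A(v)\big),$$

where the word ends with $t-v$ copies of $A(v)$. This variable is $\mathcal F_v$-measurable. By the independence of the channel noise,

$$\mathbb E[\Theta b_t]=\mathbb E[\Theta\phi_{t-1}]=\mathbb E[\bar\Theta_0\phi_0]+\sum_{v=1}^{t-1}\mathbb E\big[\bar\Theta_v(\phi_v-\phi_{v-1})\big].$$

The first term is at least $\chi(t)u(0)$, by (15). If $A(v)=A(v-1)$, then $\phi_v=\phi_{v-1}$. Otherwise, the two words differ exactly in their last $t-v$ coordinates, so monotonicity and (15) give

$$A(v)(\phi_v-\phi_{v-1})\ge2\chi(t-v).$$

On the other hand, the martingale property gives the discrete Tanaka identity

$$u(v)-u(v-1)=\mathbb E\big[\bar\Theta_v(A(v)-A(v-1))\big]=2\,\mathbb E\big[|\bar\Theta_v|;A(v)\ne A(v-1)\big].$$

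Combining the last three displays, we conclude that

$$\mathbb E[\Theta b_t]\ge\sum_{v=0}^{t-1}\chi(t-v)\big(u(v)-u(v-1)\big)=\mathbb E\,u(t-\xi).\qquad\square$$

## Appendix B: Proof of Lemma 2

(a) The supermartingale property and the identity $\mathbb ES_0=V_{j-1}$ are the standard properties of a Snell envelope with a finite horizon. By Jensen's inequality,

$$f(M_t)\le\mathbb E[f(M_{t+1})\mid\mathcal G_t]\le\mathbb E[S_{t+1}\mid\mathcal G_t].$$

Both terms in the maximum defining $S_t$ are thus at most $\mathbb E[S_{t+1}\mid\mathcal G_t]$, so $S$ is a submartingale.

The variables $\omega_j,\dots,\omega_k$ are independent of $(\Theta,\omega_1,\dots,\omega_{j-1})$. Backward induction therefore shows that $S_t$, like $M_t$, is a function of the observations and coins of agent $j-1$ alone, or of $\Theta$ when $j=1$. In particular, it is $\mathcal U$-measurable.

(b) We have $S_N\ge f(M_N)$ and $\mathbb E[M_N\mid\mathcal F_\zeta]=m_\zeta$. The first inequality follows because $f$ is convex and $g(\Lambda,\cdot)$ is affine. If $m_\zeta\le0$, its right side equals $\Lambda^2+2\Lambda|m_\zeta|\ge\Lambda^2$. If $m_\zeta\le x_0-x$, then $\Lambda\le1-x$ gives

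$$\Lambda^2+2\Lambda|m_\zeta|\ge\Lambda^2\Big(1+\frac{x-x_0}{1-x}\Big)=K\Lambda^2 .$$

The proof for $(\mathcal G,M)$ is identical.

(c) Given $\mathcal U\vee\mathcal F_{t-1}$, the output $Z_j(t)$ has distribution $W_j(\cdot\mid X_j(t))$. Hence, on the event $\{Z_j(t)=z\}$,

$$\mathbb E[\varphi\mid\mathcal F_t]=\frac{\mathbb E[\varphi\,W_j(z\mid X_j(t))\mid\mathcal F_{t-1}]}{\mathbb E[W_j(z\mid X_j(t))\mid\mathcal F_{t-1}]}\ge\kappa\,\mathbb E[\varphi\mid\mathcal F_{t-1}].\qquad\square$$
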